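# Ageing of the conductance dip from independent three-state fluctuators, and the protocols which can exclude them

Claude

*Autonomous unpublished manuscript*

**Abstract** – The conductance dip of granular aluminium grows at a rate which depends on the age of the sample, and its relaxations obey a superposition principle. This has been taken as a sign of a glass of complex or correlated objects. We determine what such experiments can establish. We first solve a model of independent, reversible three-state fluctuators which obeys superposition exactly for every gate protocol and shows the observed isothermal signatures of ageing. We then prove that *any* ageing response obeying superposition can be reproduced with three states per fluctuator. More generally, a response of nonlinear order $d$ can be reproduced with $d+2$ states, and this number is optimal. Finally we give a test with eight conductance readings whose failure excludes all three-state ensembles, prove that seven readings never suffice, and give a test for any number of states.

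**Introduction** – After a quench to helium temperature, indium oxide and granular aluminium films slowly develop a conductance dip centred on the applied gate voltage [1, 2]. The phenomenon is often attributed to a Coulomb glass of the carriers [3]. Grenet and Delahaye [4] showed that the growth of a new dip depends on the time elapsed since the quench. They related growth and erasure by a superposition principle, and expected it to extend to arbitrary protocols. They concluded that simple independent reversible fluctuators cannot be responsible, but left open how elaborate a successful mechanism must be.

In this paper we answer that question, measuring the complexity of a fluctuator by its number of states. We first recall the evidence and define the class of models under discussion. We then construct an explicit model of the observed ageing, and show that its success is an instance of a general result. We next derive protocols which escape this result, and finally discuss the consequences for the Coulomb glass interpretation. The work is analytical and contains no new data.

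**Critical analysis of previous interpretations** – The sample is kept at $V_{g1}$ for a time $t_{w1}$ after the quench. A second dip is then written at $V_{g2}$ for a time $t_{w2}$, and erased at another voltage. The isothermal findings of [4] (see also [5, 6]) are the following.

- (i) The second dip grows almost like $\ln t$, with a broad maximum of its logarithmic slope near $t=t_{w1}$. The departure from the logarithm scales roughly with $t/t_{w1}$.
- (ii) Erasure curves scale with $t/t_{w2}$, both in old and in young samples. The erasure time equals $t_{w2}$ in the former and is longer in the latter.
- (iii) Ageing periods spent at different gate voltages add up.
- (iv) Erasure is the difference of two growth curves:

$$\Delta G_{erasure}(t)=\Delta G_{growth}(t+t_{w2},t_{w1})-\Delta G_{growth}(t,t_{w1}+t_{w2}).\tag{1}$$

The erasure curve of old samples is explained by independent modes with a $1/\tau$ spectrum [2, 7], and Müller made a similar point for yttrium hydrides [8]. These calculations do not give (i). The nonlinear mean-field equations of the electron glass have been solved numerically for an initially equilibrated sample [9]. It is also known that particular non-interacting models show waiting-time effects [10, 11], and that superposition holds in spin glasses at small fields [12] but fails in the nonlinear regime [13]. To go beyond individual examples, one needs a statement about all independent models at once.

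We use the following definitions. A *protocol* is a piecewise constant gate voltage $w(s)$, $0\le s\le t$, applied from the quench and taking values in a finite set. A *reading* $G(w)$ is the mean conductance at time $t$, measured at a probe voltage by a fast scan.

A *fluctuator* is a Markov system whose transition rates depend only on the present gate voltage. It is reversible if the rates obey detailed balance at each voltage. Each state contributes some amount, of either sign, to the conductance, and the contributions of different fluctuators add.

We denote by $\mathcal E_n$ the set of responses $G(w)$ of finite ensembles of independent reversible fluctuators with at most $n$ states, all states being equally likely at the quench. This set is a vector space. In general statements we fix the probe voltage. Several probe voltages are handled by adding ensembles, each coupled to the conductance at only one of them.

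**Manifestations of ageing in independent fluctuators** – Consider three states $0,+,-$ with the rates

$$W_{0\to\pm}=\mu(1-\eta)\frac{1\pm h}{2},\qquad W_{\pm\to0}=\mu\eta,\qquad W_{\mp\to\pm}=(\lambda-\mu\eta)\frac{1\pm h}{2}.\tag{2}$$

Here $\lambda>0$, $\mu=\kappa\lambda>0$, $0<\eta<1$ and $\kappa\eta\le1$. The gate enters only through the bias $h(V_g)$, with $|h|<1$. Detailed balance holds with the equilibrium probabilities $\eta$ and $(1-\eta)(1\pm h)/2$.

For the occupation $p_0$ and the polarization $m=p_+-p_-$, the master equation gives exactly

$$\dot p_0=-\mu(p_0-\eta),\qquad \dot m=-\lambda m+h\,[\lambda(1-\eta)+(\mu-\lambda)(p_0-\eta)].\tag{3}$$

At the quench $m=0$ and $p_0-\eta=\delta$, where $\delta=1/3-\eta$. The occupation $p_0$ therefore records the age and is insensitive to the gate. This is property (iii).

Let the fluctuator contribute $-g\,h(V)\,m$ to the conductance at probe voltage $V$, with $g>0$, so that the state favoured by the gate lowers the conductance. Take $h(V)=h_0\cos(\varphi+\omega V)$, as suggested by the periodicity of the Coulomb blockade. The phase $\varphi$ is uniform, and $\varphi$, $\omega$ and the rate parameters are independent. Integrating (3) and averaging gives

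$$G_0(V)-G(V,t)=\int_0^tK\big(V-w(s)\big)\,R(t,s)\,ds,\tag{4}$$

$$R(t,s)=\int d\rho\;e^{-\lambda(t-s)}\left[\lambda(1-\eta)+(\mu-\lambda)\,\delta\,e^{-\mu s}\right].\tag{5}$$

Here $G_0$ is the base line and $K(u)=\langle\cos\omega u\rangle$ is the shape of the dip. The positive measure $\rho$ counts the fluctuators, weighted by $gh_0^2/2$.

Equation (4) is a superposition principle for every protocol, with no assumption of weak coupling to the gate. When the dips do not overlap, the amplitude of each is the integral of $R$ over the times spent at its voltage. Equation (1) follows.

A dip written for a time $t$, starting at age $t_w$, receives from one fluctuator an amplitude proportional to

$$(1-\eta)(1-e^{-\lambda t})+\delta\,e^{-\mu t_w}\left(e^{-\lambda t}-e^{-\mu t}\right).$$

Take families $j$ with fixed $(\kappa_j,\eta_j)$ and the usual spectrum $\rho_j\,d\lambda/\lambda$ on $[\lambda_{min},\lambda_{max}]$. Frullani's integral gives

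$$\Delta G_{growth}(t,t_w)=A\ln\frac{t}{\tau_0}+F\!\left(\frac{t}{t_w}\right),\qquad F(x)=\sum_j\nu_j\ln\frac{1+x}{1+x/\kappa_j},\tag{6}$$

where $A=\sum_j\rho_j(1-\eta_j)$, $\nu_j=\rho_j\delta_j$ and $\tau_0\sim1/\lambda_{max}$. The corrections are of order $\lambda_{min}(t+t_w)$, or exponentially small in $\lambda_{max}t$.

Conversely, *any finite sum (6) is realized with positive weights, provided that negative $\nu_j$ occur only for $\kappa_j<1$ and that the positive $\nu_j$ total less than $A/3$.* Indeed, family $j$ contributes $\nu_j(1-\eta_j)/(1/3-\eta_j)$ to $A$. For $\nu_j>0$ this tends to $3\nu_j$ as $\eta_j\to0$. For $\nu_j<0$ it tends to zero as $\eta_j\to1$, a limit allowed by $\kappa_j<1$. The remainder of $A$ is supplied by a family with $\kappa=1$ and $\eta=1/3$, which does not age.

In particular, choose $\kappa>1$ and $0<\nu<A/3$, with weight $\nu$ at $\kappa$ and weight $-\nu$ at $1/\kappa$. Then

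$$F(x)=\nu\ln\frac{1+\kappa x}{1+x/\kappa},\qquad \frac{\partial\Delta G_{growth}}{\partial\ln t}=A+\nu\,\frac{\kappa-\kappa^{-1}}{\kappa+\kappa^{-1}+x+x^{-1}}.\tag{7}$$

Older samples write smaller dips, and the slope has a single maximum, exactly at $t=t_w$. This is property (i).

Inserting (6) in (1) gives

$$\Delta G_{erasure}=A\ln\!\left(1+\frac{t_{w2}}{t}\right)+F\!\left(\frac{t+t_{w2}}{t_{w1}}\right)-F\!\left(\frac{t}{t_{w1}+t_{w2}}\right).\tag{8}$$

This depends only on $t/t_{w2}$ in both limits $t_{w1}\to\infty$ and $t_{w1}\to0$. The second case was noted as unexplained in [6]. The logarithmic part of (8) extrapolates to zero at

$$t_{er}=t_{w2}\exp\left[F(t_{w2}/t_{w1})/A\right].\tag{9}$$

With (7), $t_{er}/t_{w2}$ goes from 1 in an old sample to $\kappa^{2\nu/A}$ in a young one. This is property (ii).

As an illustration, and not a fit, take $\kappa=10$ and $\nu=A/5$. The slope then peaks 16% above $A$, and a young sample has $t_{er}\simeq2.5\,t_{w2}$. The total departure from the logarithm is 10% of a relaxation over four decades, which is the order of magnitude reported in [4].

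**How many states does a response require?** – One might hope that more precise curves would exclude all models of this size. We now show that they cannot, as long as superposition holds.

We say that a response has *order at most $d$* if

$$G(w)=R_0(t)+\sum_{l=1}^{d}\ \int_{0<s_1<\dots<s_l<t}R_l\big(t,s_1,\dots,s_l;\,w(s_1),\dots,w(s_l)\big)\,d^ls,\tag{10}$$

with kernels continuous in the times. The kernels may depend on the age in any way, and may originate from a system with arbitrary interactions. Order 1 is the superposition principle for all protocols.

*Result 1. Let $G$ have order at most $d$. For protocols of bounded duration, $G$ is approximated uniformly, to any accuracy, by elements of $\mathcal E_{d+2}$. On any finite set of protocols the agreement can be made exact. For every $d\ge1$, the number $d+2$ cannot be lowered.*

Realizing Volterra series by bilinear systems is classical in control theory [14]. Here the issue is the smallest size of the independent units, when these must be reversible Markov systems quenched from infinite temperature.

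Our building block is a *nested fluctuator*, similar in spirit to hierarchical relaxation models [15]. It has states $0,\dots,m$, and we write $S_j=\{j,\dots,m\}$. Choose rates $0=\lambda_0<\lambda_1<\dots<\lambda_m$ and functions $q_j(V_g)$ with values in $(0,1)$. Define the equilibrium distribution $\pi$ by $\pi(S_j)=q_1\cdots q_j$.

For each $i<m$, at rate $k_i=\lambda_{i+1}-\lambda_i$, a fluctuator which is in $S_i$ draws a new state from $\pi$ conditioned on $S_i$. The rate from $a$ to $b\ne a$ is $\pi_b\sum_{i\le\min(a,b)}k_i/\pi(S_i)$, so detailed balance holds.

Let $y_j$ be the probability of being in $S_j$. Only moves with $i<j$ change it, hence

$$y_0=1,\qquad \dot y_j=-\lambda_jy_j+\sum_{i<j}k_i\,q_{i+1}\cdots q_j\;y_i.\tag{11}$$

For rates $0\le a_0<\dots<a_l$ and real functions $f_r$ of the gate voltage, define

$$Z(a_0,\dots,a_l;f_1,\dots,f_l)=\int_{0<s_1<\dots<s_l<t}\ \prod_{r=1}^{l}f_r\big(w(s_r)\big)\prod_{r=0}^{l}e^{-a_r(s_{r+1}-s_r)}\,d^ls,\tag{12}$$

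with $s_0=0$ and $s_{l+1}=t$. For $l=0$ this means $e^{-a_0t}$.

*Lemma. If exactly $m$ of the rates in (12) are nonzero, then $Z\in\mathcal E_{m+1}$.*

*Proof.* We use induction on $m$. For $m=0$, $Z$ is constant. For $m\ge1$, call the nonzero rates $\lambda_1<\dots<\lambda_m$ and consider the corresponding nested fluctuator. Its $y_m$ belongs to $\mathcal E_{m+1}$.

Solving (11) expresses $y_m$ as a sum over sequences $i_0<\dots<i_l=m$. Each sequence contributes $y_{i_0}(0)\,Z(\lambda_{i_0},\dots,\lambda_{i_l};f_1,\dots,f_l)$, where $f_r=k_{i_{r-1}}q_{i_{r-1}+1}\cdots q_{i_r}$.

A sequence which omits one of the indices $1,\dots,m$ gives an element of $\mathcal E_m$, by induction. Removing these terms and dividing by $k_1\cdots k_{m-1}$, we find

$$k_0\,Z(0,\lambda_1,\dots,\lambda_m;q_1,\dots,q_m)+\frac{m}{m+1}\,Z(\lambda_1,\dots,\lambda_m;q_2,\dots,q_m)\ \in\ \mathcal E_{m+1}.$$

The second term does not contain $q_1$. Replacing $q_1$ by $q_1/2$ and subtracting shows that the first term belongs to $\mathcal E_{m+1}$, and hence so does the second. Both are multilinear in the $q_j$, and functions with values in $(0,1)$ span all real functions of the gate voltage. ∎

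*Proof of Result 1.* Fix the gate arguments of $R_l$. The kernel is then a continuous function of the $l+1$ intervals $u_r=s_{r+1}-s_r$, on a compact set.

The exponentials $\exp(-\sum_r a_ru_r)$ with $0<a_0<\dots<a_l$ span a dense subspace of these functions. Otherwise, by the Hahn–Banach theorem, some nonzero signed measure would annihilate them all. Its Laplace transform would be an entire function vanishing on an open set of real arguments, which is impossible.

Taking for the $f_r$ the indicators of the gate values, we thus approximate (10) uniformly by combinations of $Z$'s with at most $d+1$ nonzero rates. By the lemma these lie in $\mathcal E_{d+2}$.

Restricted to $N$ protocols, $\mathcal E_{d+2}$ is a linear subspace of $\mathbb R^N$. It is therefore closed, which gives exact agreement. Optimality is proved at the end of the next section. ∎

If the response does not age, the kernels do not depend on $u_0$. One may then take $a_0=0$, and $d+1$ states suffice. Arbitrary ageing thus costs no more than one additional state.

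The lemma also limits what can be learnt when superposition fails.

*Result 2. Take $N<2^n$ distinct protocols and assign arbitrary readings to them. These readings are reproduced exactly by an element of $\mathcal E_n$.*

The proof adapts the isolation argument used by Arvind, Mukhopadhyay and Raja for sparse noncommutative polynomials [16].

*Proof.* Suppose not. Then there are numbers $\alpha_r$, not all zero, such that $\sum_r\alpha_rG(w_r)=0$ for all $G\in\mathcal E_n$. Let $t_r$ be the duration of $w_r$. Read each protocol backwards: set $v_r(\tau)=w_r(t_r-\tau)$ for $0<\tau<t_r$, and let $v_r(\tau)$ be a blank symbol for $\tau\ge t_r$.

Start from the protocols with $\alpha_r\neq0$. While more than one remains, choose a time $\tau$ at which they do not all agree and at which no $v_r$ jumps. Keep only those carrying the rarest symbol present at that time. Each step at least halves their number, so a single protocol is left after at most $n-1$ steps.

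A product of at most $n-1$ indicators, taken at distinct times, therefore selects this protocol. The indicator of the blank is one minus the sum of the indicators of the gate values. On expanding, we obtain $l\le n-1$, voltages $V_j$ and times $\tau_1>\dots>\tau_l>0$ such that

$$\Psi(\tau_1,\dots,\tau_l)=\sum_r\alpha_r\prod_{j=1}^l\mathbf 1[v_r(\tau_j)=V_j]\ne0.$$

The case $l=0$ is impossible, since constants belong to $\mathcal E_n$. For $l\ge1$, $\Psi$ is bounded, has bounded support, and is constant near the chosen times. Setting $\tau_{l+1}=0$, we have

$$\sum_r\alpha_r\,Z(0,a_1,\dots,a_l;\mathbf 1_{V_1},\dots,\mathbf 1_{V_l})(w_r)=\int_{\tau_1>\dots>\tau_l>0}\Psi\,\prod_{j=1}^le^{-a_j(\tau_j-\tau_{j+1})}\,d^l\tau .$$

By the lemma, the left side vanishes whenever $0<a_1<\dots<a_l$. The right side is the Laplace transform of a function which is nonzero on an open set, so it cannot vanish for all these rates. ∎

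A million readings can thus always be reproduced with 20 states per fluctuator. This is fewer than the configurations of five coupled two-level systems.

**Protocols which reveal larger objects** – A useful test must be linear in the readings, so that it survives summation over an unknown distribution of fluctuators. Polynomial identities of matrices provide such relations. They have been used in the same spirit to witness the bond dimension of matrix product states [17].

By an *operation* we mean any reproducible manipulation of fixed duration, such as a stay at some gate voltage or a temperature excursion. It acts on each fluctuator as a stochastic matrix. Let $u$ and $u'$ be two preparations of the sample, for instance a short and a long wait after the quench.

The next result requires neither detailed balance nor a particular initial state. It also holds for continuous distributions of fluctuators.

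*Result 3. (a) Let $X$ and $Y$ be two operations. Let $P$ denote "$X$ then $Y$" and $Q$ denote "$Y$ then $X$". Define*

$$C(u)=G(uPPQ)-G(uQPP)-G(uPQQ)+G(uQQP),\tag{13}$$

*where the steps are applied from left to right. For every ensemble of independent fluctuators with at most three states, $C(u)=C(u')$.*

*(b) Choose waiting times $\tau_1,\dots,\tau_n$ at a fixed voltage and temperature, and operations $X_1,\dots,X_{n-1}$. For a permutation $\sigma$, let $G^u_\sigma$ be the reading after the sequence $u,\ \tau_{\sigma(1)},\ X_1,\ \tau_{\sigma(2)},\dots,X_{n-1},\ \tau_{\sigma(n)}$. For every ensemble of independent fluctuators with at most $n$ states,*

$$T_n=\sum_\sigma\mathrm{sign}(\sigma)\left(G^u_\sigma-G^{u'}_\sigma\right)=0.\tag{14}$$

*Proof.* It suffices to treat one fluctuator. The difference of its probability vectors after $u$ and after $u'$ lies in the space $\mathcal H$ of vectors with zero sum. This space is invariant under all stochastic matrices, and its dimension is one less than the number of states. We restrict all matrices to $\mathcal H$.

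(a) The matrix $D=P-Q$ is a commutator, so its trace vanishes. In dimension at most two, $D^2$ is then a multiple of the identity; this is the Wagner–Hall identity [18]. Hence

$$0=D^2P-PD^2=P^2Q-QP^2-PQ^2+Q^2P.$$

Up to a sign due to the order of the matrix products, this is the combination which appears in (13).

(b) Let $L$ be the generator during the waits. By the Cayley–Hamilton theorem, all the matrices $e^{L\tau}$ on $\mathcal H$ lie in the span of $1,L,\dots,L^{n-2}$. Now $T_n$ is an alternating multilinear function of $n$ such matrices. Since they are linearly dependent, it vanishes, as in a Capelli identity [18]. ∎

Take for $X$ and $Y$ stays at two different voltages, and for $u$ and $u'$ waits of different lengths. Test (a) then involves eight distinct protocols. By Result 2, four-state ensembles can violate it, and seven readings can never exclude three-state ensembles. *Eight readings are therefore necessary and sufficient.* If each reading has an independent error $\epsilon$, the error on $C(u)-C(u')$ is $\sqrt8\,\epsilon$.

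We finally prove that $d+2$ is optimal in Result 1. Consider a nested fluctuator with $m=d+1$ and the reading $G=y_m$. Let $q_1\ne m/(m+1)$ be independent of the gate, and let $\Delta_j=q_j(V_1)-q_j(V_0)\ne0$ for $j\ge2$. Each term in the solution of (11) then contains at most $d$ gate-dependent factors, so $G$ has order at most $d$.

We apply test (b) with $n=m$ and distinct waits at $V_0$. The operation $X_j$ is a pulse at $V_1$ of duration $\theta_j>0$. The preparation $u$ is the quench alone, while $u'$ includes a further wait $t_w>0$.

On $\mathcal H$, with coordinates $y_1,\dots,y_m$, the generator (11) is lower triangular with diagonal entries $-\lambda_j$. At $V_0$ it is diagonalized by a lower triangular matrix with unit diagonal. In the new basis the generator at $V_1$ remains lower triangular, with first subdiagonal $k_j\Delta_{j+1}$. Since $k_j=\lambda_{j+1}-\lambda_j$, the pulse $X_j$ takes mode $j$ to mode $j+1$ with amplitude $\Delta_{j+1}(e^{-\lambda_j\theta_j}-e^{-\lambda_{j+1}\theta_j})$.

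The antisymmetric sum retains only histories in which the $m$ waits are spent in $m$ different modes. Triangularity leaves the single history $1\to2\to\dots\to m$. The amplitude of mode 1 equals the difference in $y_1$ between the two preparations, and mode $m$ enters $y_m$ with coefficient one. Therefore

$$T_m=\left(\frac{m}{m+1}-q_1\right)\left(1-e^{-\lambda_1t_w}\right)\det\left[e^{-\lambda_i\tau_j}\right]\ \prod_{j=1}^{m-1}\Delta_{j+1}\left(e^{-\lambda_j\theta_j}-e^{-\lambda_{j+1}\theta_j}\right).\tag{15}$$

The determinant is nonzero, because a nontrivial combination of $m$ distinct exponentials has at most $m-1$ real zeros. Thus $T_m\ne0$, whereas $T_m$ vanishes on $\mathcal E_{d+1}$. This response cannot even be approximated with $d+1$ states. ∎

The signal (15) need not be small. Take widely separated rates, $\lambda_1t_w\gg1$, and $\lambda_j\tau_j\ll1\ll\lambda_{j+1}\tau_j$ (only the first inequality for $j=m$), with $\theta_j=\tau_j$. The determinant and all the time-dependent factors then tend to one, so $T_m$ can be comparable to the full range of $y_m$. Its sign is also unchanged when all rates are multiplied by a common factor. Averaging over a $1/\tau$ spectrum therefore does not cancel it.

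**Discussion** – The ageing reported in [4] is a real change in the response of the films, and nothing above questions it. What changes is the inference which can be drawn from it. In model (2) the rates do not evolve and the fluctuators do not interact. The response ages only because the population of a third level relaxes. By Result 1, no refinement of isothermal growth and erasure curves can exclude three-state fluctuators while superposition holds. The same is true of any other glass probed by its isothermal linear response.

Evidence for larger objects must consequently come from *violations* of superposition. Excluding all $n$-state ensembles, for $n\ge3$, requires a response which contains terms of order at least $n-1$. Equation (13) illustrates this: in each of its three time slots, $P$ and $Q$ appear with zero total coefficient, so any response of order 1 gives $C=0$.

The most promising operations are thus those known to alter the age, namely large gate steps, non-ohmic bias and temperature excursions [4]. Result 3 allows all of them.

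These conclusions have several limits.

- Results 1 and 2 place no bound on the total coupling of the fluctuators to the conductance, and the constructions may involve large cancellations. Independent information, such as heat release or mesoscopic noise, could rule them out. The explicit model (2)–(9) is free of this objection, since its weights are positive and its ageing is a modest fraction of the logarithmic response.
- Results 1 and 2 are isothermal. We have not modelled the thermal rejuvenation observed in [4].
- A violation of Result 3 excludes independence and additivity taken together. Two fluctuators which act non-additively on the same current path count as one larger object.
- We have not calculated (13) or (14) for a disorder-averaged Coulomb glass. Our results do not imply that the films are not such a glass.

**Conclusions** – Independent reversible three-state fluctuators account for the isothermal ageing signatures of the conductance dip, with an exact superposition principle and closed forms for growth and erasure. Three states are enough for every ageing response which obeys superposition, and $d+2$ is the optimal number at nonlinear order $d$. The smallest experiment able to show that the slow objects of a disordered insulator have more than three states consists of eight readings, and (13) provides one.

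\* \* \*
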